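\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Induced versus ordinary size-Ramsey numbers]{On the gap between induced and ordinary size-Ramsey numbers of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\rind}{\hat r_{\rm ind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
The induced size-Ramsey number $\rind(H)$ is the least number of edges in a graph
which, however its edges are $2$--colored, has a monochromatic induced copy of $H$.
Dropping the word ``induced'' gives the size-Ramsey number $\hat r(H)$.
By a theorem of Hunter and Sudakov, the two numbers have the same order whenever
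$\hat r(H)$ is attained, up to a constant factor, by a host of bounded degree.
We prove that a bound on the degrees of $H$ alone is not enough:
there are $n$--vertex graphs of maximum degree three with
$\rind(H)\geq n^{c/\log\log n}\,\hat r(H)$. Degree three is the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}

Write $\hat r_q(H)$ for the least number of edges in a graph $G$ (a \emph{host})
which has a monochromatic copy of $H$ under each $q$--coloring of its edges,
and put $\hat r(H)=\hat r_2(H)$ \cite{EFRS}.
If there are two colors and the copy must be an induced subgraph of $G$,
we get the induced size-Ramsey number $\rind(H)$.

For several classes of bounded degree graphs the extra requirement
costs only a constant factor.
Beck \cite{Beck} proved that paths have linear size-Ramsey numbers, and
Haxell, Kohayakawa and {\L}uczak \cite{HKL} obtained linear induced bounds for paths and cycles.
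Linear induced bounds followed for bounded degree trees \cite{GH},
graphs of bounded degree and treewidth \cite{HS},
and long subdivisions \cite{JKM}.
Hunter and Sudakov \cite{HS} found a general reason for this behavior:
every host of bounded degree can be turned into an induced host
by replacing each vertex with a bounded number of vertices.
Their theorem leaves open whether the assumption on the host is needed, that is, whether
\begin{equation}\label{eq:question}
\rind(H)\leq C(\Delta)\,\hat r(H)\qquad
\mbox{for all graphs $H$ of maximum degree at most $\Delta$.}
\end{equation}
This holds for $\Delta\leq2$, by the treewidth result in \cite{HS}.
For $\Delta\geq3$, R\"odl and Szemer\'edi \cite{RS} showed that $\hat r(H)$ can be
superlinear in the number $n$ of vertices, and Tikhomirov \cite{T}
raised their bound to $cn\exp(c\sqrt{\log n})$.
To our knowledge, the only superlinear lower bounds on $\rind(H)$ at fixed degree have been
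those inherited from $\hat r(H)$.
We show that \eqref{eq:question} fails for every $\Delta\geq3$.

\begin{theorem}\label{th:gap}
There is a universal constant $c>0$ with the following property.
For every $q\geq2$ and all sufficiently large $n$, some bipartite graph $H$
on $n$ vertices of maximum degree three satisfies
$$
\rind(H)\geq n^{c/\log\log n}\,\hat r_q(H).
$$
\end{theorem}

The lower bound behind Theorem~\ref{th:gap} gets stronger as the degree grows.

\begin{theorem}\label{th:lower}
For every $\Delta\geq3$ and $\varepsilon>0$ there are $c,w_0>0$ with the following property.
For all integers $n\geq16$ and $w$ with $w_0\leq w\leq n^{c/\log\log n}$, there is a bipartite
graph $H$ on $n$ vertices, of maximum degree at most $\Delta$ and with
at most $w$ vertices in each component, such that
$$
\rind(H)\geq n\,w^{\Delta/2-1-\varepsilon}.
$$
\end{theorem}

For comparison, graphs of maximum degree $\Delta$ and treewidth $w$ satisfy
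$\hat r(H)=O_\Delta(nw\log n)$ \cite{DKMPS}. By Theorem~\ref{th:lower}, in any induced
version of this estimate the exponent of $w$ must grow at least linearly with $\Delta$.
Our results concern the number of edges of the host. They do not decide whether
bounded degree graphs have induced hosts with $O(n)$ vertices.

The proof of Theorem~\ref{th:lower} rests on the main idea of \cite{T}.
One samples many independent random gadgets, and a union bound over all
possible balls in a graph of maximum degree $d$ shows that each vertex is of use to
only a few of them. Some gadget can then be destroyed cheaply, by a coloring that goes back to \cite{RS}.
We make two changes. First, an induced copy is determined by its vertex set, which
lets us take gadgets much smaller than would otherwise be needed; this is the count
behind the standard lower bound for induced-universal graphs (see \cite{AN}).
Second, we add random links on a nested sequence of vertex sets.
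They reduce the radius of the balls in the union bound to $O(\log\log d)$.

For Theorem~\ref{th:gap} we also need ordinary hosts with $w^{3/2-\Omega(1)}$ edges for
gadgets on $w$ vertices. The bound $w^{3/2+o(1)}$ for general cubic graphs in \cite{DP} just misses this.
We therefore build the gadgets from paths of length three, and embed them directly into
a sparse random graph.

\section{Proof of Theorem~\ref{th:lower}}

Fix $\Delta\geq3$ and $\varepsilon>0$, and put
$$
\alpha:=\frac{\Delta}{2}-1,\qquad
\eta:=\min\Big(\frac1{10},\frac{\varepsilon}{5\alpha}\Big),\qquad
\ell:=\lceil4/\eta\rceil.
$$
Throughout this section $k$ is an integer, large in terms of $\Delta$ and $\varepsilon$,
and implicit constants depend only on $\Delta$ and $\varepsilon$. Set
\begin{gather*}
t:=\lceil\log_2(2k^3)\rceil,\qquad r:=6t+6,\qquad s:=2^\ell r,\qquad R:=r+3s+\ell,\\
u:=r2^k,\qquad d:=\lfloor u^{(1-4\eta)\alpha}\rfloor.
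\end{gather*}
Then $2r\leq R=O(\log k)$, $d\geq2$ and $\log d=O(k)$.
We write $B(x,i)$ for the ball of radius $i$ around a vertex $x$.
In a graph of maximum degree at most $d$ it has at most $d^{i+1}-1$ vertices.

\begin{defi}\label{def:gadget}
Let $Q_j:=\{1,\dots,2^j\}$ for $0\leq j\leq k$, and call the elements of $Q_k$ \emph{terminals}.
For $1\leq j\leq k$, $v\in Q_{j-1}$ and $1\leq i\leq k^2$, choose
$\xi_{j,v,i}\in Q_j$ uniformly at random. We say that $v$ and $\xi_{j,v,i}$ are \emph{linked},
provided that they are distinct. The outcome is \emph{tame} if no terminal is linked to more than
$2k^3$ others. The random graph $U_k$ is built in four steps; all random choices are independent.
\begin{enumerate}
\item Make each terminal the root of its own complete binary tree of depth $t$, and
an endpoint of its own path with $s$ further vertices, called \emph{bases}.
If the outcome is tame, then for each linked pair join a leaf of one tree to a leaf of the other
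by a path of length two through a new vertex, using no leaf twice.
The resulting graph is the \emph{skeleton}.
\item Replace every edge of the skeleton by a path of length three.
\item Attach to every base $y$ a new path $y=y^0,y^1,\dots,y^\ell$.
\item Give the bases fixed labels in $\{0,1\}^\ell$, so that each label occurs $r$ times on the path
of each terminal, with labels of odd weight in the odd positions.
Thus each label occurs $u$ times in total.
For every $1\leq j\leq\ell$ and every pair of labels $\tau,\tau'$ differing exactly in coordinate $j$,
add $\Delta-2$ uniform random perfect matchings between
$\{y^j:\,y\mbox{ has label }\tau\}$ and $\{y^j:\,y\mbox{ has label }\tau'\}$.
Parallel edges are merged.
\end{enumerate}
We regard the values $\xi_{j,v,i}$ and the matchings as part of a realization of $U_k$.
\end{defi}

\begin{Remark}\label{rem:gadget}
The graph $U_k$ has maximum degree at most $\Delta$, no isolated vertices,
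and at most $2^kk^4$ vertices.
It is bipartite: the skeleton is bipartite with all terminals on one side, and bases whose
labels differ in one coordinate lie on opposite sides.
Step (4) uses $\alpha\ell2^\ell$ matchings.
In a tame outcome, linked terminals are at distance at most $r$.

For a terminal $v$, let $T_v$ be the non-random tree formed by $v$, its subdivided path of bases,
and the paths attached to these bases in step (3). It has $s(\ell+3)$ vertices other than $v$,
all within distance $3s+\ell$ of $v$. For $I\subset Q_k$ put $T_I:=\bigcup_{v\in I}T_v$.
\end{Remark}

\begin{defi}\label{def:special}
Let $G$ be a graph. A vertex $x$ of $G$ is \emph{special} for a realization of $U_k$
if at least one of the following conditions $(A_1),\dots,(A_k),(B)$ holds.
\begin{itemize}
\item[$(A_j)$] There are a set $I\subset Q_{j-1}$ with $|I|\geq(1-\eta)2^{j-1}$ and a partial map
$\psi$ from $Q_j$ to $B(x,2r)$, which is defined on $I$ and maps $I$ into $B(x,r)$, such that for each
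$v\in I$ the set
$$
S_v:=\{v'\in\operatorname{dom}\psi:\ \dist_G(\psi(v),\psi(v'))\leq r\}
$$
has fewer than $(1-\eta)2^j$ elements and contains $\xi_{j,v,i}$ for all $i\leq k^2$.
\item[$(B)$] There are a set $I\subset Q_k$ with $|I|\geq(1-\eta)2^k$ and a homomorphism
$\psi:T_I\to G$ with $\psi(I)\subset B(x,r)$ for which the following holds.
Let $\Gamma_\psi$ be the graph on $V(T_I)$ in which two vertices are adjacent when their
images are adjacent in $G$. Then $\Gamma_\psi$ has maximum degree at most $\Delta$,
and it contains every edge from step (4) with both ends in $V(T_I)$.
\end{itemize}
\end{defi}

These conditions depend on $G$ and $x$ only through the rooted graph induced on $B(x,R)$.
Indeed, a path of length at most $r$ starting in $B(x,r)$ stays in $B(x,2r)$,
and the homomorphism in $(B)$ takes values in $B(x,R)$.

\begin{lemma}\label{l:meets}
Every induced copy in $G$ of a tame realization of $U_k$ contains a vertex which is special
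for that realization.
\end{lemma}
\begin{proof}
Let $\phi$ be an induced embedding, and suppose that none of $(A_1),\dots,(A_k)$ holds at any
vertex of its image. We find, for $j=0,\dots,k$, a vertex $x_j\in\phi(Q_j)$ such that
$$
I_j:=\{v\in Q_j:\ \phi(v)\in B(x_j,r)\}
$$
has at least $(1-\eta)2^j$ elements. Take $x_0:=\phi(1)$.
Given $x_{j-1}$, let $\psi$ be the restriction of $\phi$ to the terminals of $Q_j$ mapped into
$B(x_{j-1},2r)$. For $v\in I_{j-1}$, the triangle inequality gives
$$
S_v=\{v'\in Q_j:\ \dist_G(\phi(v),\phi(v'))\leq r\},
$$
and by tameness this set contains every $\xi_{j,v,i}$.
Since $(A_j)$ fails at $x_{j-1}$, some $v\in I_{j-1}$ has $|S_v|\geq(1-\eta)2^j$.
Put $x_j:=\phi(v)$.

Now let $\psi$ be the restriction of $\phi$ to $T_{I_k}$.
Because $\phi$ is induced, $\Gamma_\psi$ is exactly the subgraph of $U_k$ induced on $V(T_{I_k})$.
Hence $(B)$ holds at $x_k$.
\end{proof}

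\begin{lemma}\label{l:prob}
Let $G$ be a fixed graph of maximum degree at most $d$, and let $x$ be a vertex of $G$. Then
$$
\Prob\{x\mbox{ is special for }U_k\}\leq e^{-\eta k^2/5}.
$$
\end{lemma}
\begin{proof}
In $(A_j)$ there are at most $(2d^{2r+1})^{2^j}$ choices of $(I,\psi)$.
Each choice determines the sets $S_v$. If they all have fewer than $(1-\eta)2^j$ elements,
they contain the required random points with probability at most
$(1-\eta)^{k^2|I|}\leq\exp(-\eta k^22^j/4)$.
Since $\log(2d^{2r+1})=O(k\log k)$ is at most $\eta k^2/8$, and $2^j\geq2$,
$$
\Prob(A_j)\leq\big(2d^{2r+1}e^{-\eta k^2/4}\big)^{2^j}\leq e^{-\eta k^2/4}.
$$

In $(B)$, for each terminal $v$ we either leave $v$ out of $I$, or choose $\psi(v)\in B(x,r)$ and
then extend $\psi$ along $T_v$. As $r+1\leq s$ and $s2^k=2^\ell u$, the number of choices of
$(I,\psi)$ is at most
$$
\big(d^{\,r+1+s(\ell+3)}\big)^{2^k}\leq d^{(\ell+4)2^\ell u}\leq d^{(1+\eta)\ell2^\ell u}.
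$$
Fix a choice for which $\Gamma_\psi$ has maximum degree at most $\Delta$, and consider one of the
random matchings. Each of its two sides has at most $\eta u$ vertices outside $T_I$.
So $(B)$ requires at least $b:=\lceil(1-2\eta)u\rceil$ of its edges to lie in $\Gamma_\psi$.
This has probability at most
$$
\binom ub\Delta^b\,\frac{(u-b)!}{u!}=\frac{\Delta^b}{b!}
\leq\Big(\frac{2e\Delta}{u}\Big)^{(1-2\eta)u}.
$$
The $\alpha\ell2^\ell$ matchings are independent, and $d^{1+\eta}\leq u^{(1-3\eta)\alpha}$. Therefore
$$
\Prob(B)\leq\bigg(d^{1+\eta}\Big(\frac{2e\Delta}{u}\Big)^{(1-2\eta)\alpha}\bigg)^{\ell2^\ell u}
\leq\big(2e\Delta\,u^{-\eta}\big)^{\alpha\ell2^\ell u}\leq e^{-u}.
$$
Finally, $ke^{-\eta k^2/4}+e^{-u}\leq e^{-\eta k^2/5}$ for large $k$.
\end{proof}

We now take the union bound over balls, as in \cite{T}. Put
$$
M:=d^{R+1},\qquad K:=2M^2,\qquad h:=dK,
$$
so that $\log h=O(k\log k)$.

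\begin{cor}\label{c:family}
There are tame realizations $U^{(1)},\dots,U^{(h)}$ of $U_k$ such that in every graph of maximum
degree at most $d$, every vertex is special for $U^{(i)}$ for fewer than $K$ indices $i$.
\end{cor}
\begin{proof}
Sample the $U^{(i)}$ independently. By the observation after Definition~\ref{def:special},
it is enough to consider the vertex $1$ in graphs on $\{1,\dots,M\}$ of maximum degree at most $d$.
There are at most $M^{dM}\leq e^{M^2}$ such graphs. By Lemma~\ref{l:prob}, the probability that
in one of them the vertex $1$ is special for $K$ or more indices is at most
$$
e^{M^2}\big(h\,e^{-\eta k^2/5}\big)^K\leq e^{M^2-K}=e^{-M^2}.
$$
A terminal $v$ makes at most $k^3$ choices $\xi_{j,v,i}$. The number of times $v$ is chosen
is a sum of independent indicators with mean at most $k^3/2$, so by Chernoff's bound
it exceeds $k^3$ with probability at most $e^{-k^3/6}$.
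Thus some $U^{(i)}$ fails to be tame with probability at most $h2^ke^{-k^3/6}$.
The two failure probabilities add up to less than one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $k$ be the largest integer with $2^kk^4\leq w$. If $w_0$ is large, then $k$ is large.
Since $u\geq w^{1-o(1)}$ and $4\eta\alpha\leq4\varepsilon/5$, we may also assume that
$d/100\geq w^{\alpha-\varepsilon}$. Next, $\log(hw)=O(\log w\,\log\log w)$, so
$hw\leq\sqrt n\leq n/2$ if $c$ is small enough.
Let $H$ be the $n$--vertex disjoint union of the graphs $U^{(1)},\dots,U^{(h)}$ from
Corollary~\ref{c:family}, paths of length three, and at most three isolated vertices.
The paths give $H$ a matching with at least $n/4-2>n/25$ edges.

Let $G$ have fewer than $nd/100$ edges. The set $Z$ of its vertices of degree greater than $d$
has at most $n/50$ elements. Let $\tilde G$ be the subgraph induced by the vertices whose degree in $G$
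is between $1$ and $d$. It has at most $nd/50$ vertices. By Corollary~\ref{c:family} and averaging,
there is an index $i$ such that the set $Z'$ of vertices special for $U^{(i)}$ in $\tilde G$ satisfies
$$
|Z'|\leq\frac Kh\cdot\frac{nd}{50}=\frac n{50}.
$$
Let an edge of $G$ be red if it meets $Z\cup Z'$, and blue otherwise.
The red graph has a vertex cover of size at most $n/25$, so it does not contain $H$.
A blue induced copy of $H$ would contain an induced copy of $U^{(i)}$ in $\tilde G$
that avoids $Z'$, because $U^{(i)}$ has no isolated vertices.
This contradicts Lemma~\ref{l:meets}. Hence $\rind(H)\geq nd/100\geq nw^{\alpha-\varepsilon}$.
\end{proof}

\section{Proof of Theorem~\ref{th:gap}}

We show that, for $\Delta=3$, the graph $H$ constructed above has
$\hat r_q(H)=O(nw^{9/20})$. We use only the size of its components and the following structure.

\begin{defi}
A bipartite graph $F$ of maximum degree at most three is \emph{$\ell$--layered} if its vertices
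can be partitioned into sets $V_0,\dots,V_\ell$ as follows.
For $j\geq1$, the set $V_j$ is divided into pairs $\{y,z\}$, and each pair is the interior of a
specified path $a,y,z,b$, called an \emph{ear}, with $a,b\in V_0\cup\dots\cup V_{j-1}$.
Every edge of $F$ lies in an ear. Finally, define the sets of \emph{sources} recursively by
$L(v):=\{v\}$ for $v\in V_0$, and $L(y)=L(z):=L(a)\cup L(b)$ for an ear $a,y,z,b$.
We require that $L(a)\cap L(b)=\emptyset$ for every ear.
\end{defi}

\begin{Remark}\label{rem:layered}
For $\Delta=3$, every realization of $U_k$ is $\ell$--layered.
Let $V_0$ be the vertex set of the skeleton, put the subdivision vertices in $V_1$, and put each
$y^j$ with $j\geq1$ in $V_j$. The ears are the subdivided edges and the paths
$y^{j-1},y^j,z^j,z^{j-1}$, where $y^jz^j$ is a matching edge.
By induction, the sources of $y^{j-1}$ are bases whose labels agree with the label of $y$ in
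coordinates $j,\dots,\ell$. The labels of $y$ and $z$ differ in coordinate $j$, so
$L(y^{j-1})\cap L(z^{j-1})=\emptyset$.
It follows that every union of components of $H$ is $\ell$--layered.
\end{Remark}

For large $N$, let $p:=N^{-11/20}$ and fix a graph $G_N$ on $N$ vertices with two properties:
\begin{itemize}
\item[(P1)] its adjacency matrix differs from the matrix with all entries $p$ by
$O(\sqrt{pN})$ in operator norm;
\item[(P2)] any two distinct vertices have at most $20$ common neighbors.
\end{itemize}
The random graph $G(N,p)$ has both with probability $1-o(1)$.
For (P1) see \cite{Vu}; (P2) holds because $N^2(Np^2)^{21}\to0$.
By (P1), $G_N$ has $(1+o(1))pN^2/2$ edges, and the number of edges between any disjoint sets
$X,Y$ is $p|X||Y|+o(pN^2)$.

In the next lemma it is important that $\gamma$ does not depend on $\delta$.

\begin{lemma}\label{l:paths}
Let $q\geq2$ and $\gamma:=(2q)^{-3}/2$. For every $\delta>0$ there is $c_1>0$ such that the following
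holds for large $N$. Every subgraph $\Gamma$ of $G_N$ with at least $e(G_N)/q$ edges
contains a bipartite graph with sides $X,Y$, each of size at least $c_1N$, in which
\begin{enumerate}
\item the degrees in $X$ are at most $2p|Y|$, and the degrees in $Y$ are at most $2p|X|$;
\item all but at most $\delta|X||Y|$ pairs in $X\times Y$ are \emph{good}, meaning that they are
non-adjacent and are joined by at least $\gamma p^3|X||Y|$ paths of length three.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta>0$ be a small constant, to be chosen in terms of $q$ and $\delta$.
We first find a regular pair by the usual density increment.
For disjoint sets $X,Y$ put $\rho=\rho(X,Y):=e_\Gamma(X,Y)/(p|X||Y|)$.
By averaging, some nearly balanced bipartition of the vertex set has $\rho\geq1/(2q)$.
Suppose that $X'\subset X$ and $Y'\subset Y$ satisfy
$$
e_\Gamma(X',Y')>\rho p|X'||Y'|+\beta p|X||Y|.
$$
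Then $|X'||Y'|\geq\beta|X||Y|/2$ by (P1), and passing to $(X',Y')$ increases $\rho$ by at least $\beta$.
Sets of linear size have $\rho\leq2$, so this process stops within $2/\beta$ steps, at sets of size at
least $c_1N$, where $c_1:=(\beta/2)^{2/\beta}/3$. We keep these sets $X,Y$ and this value of $\rho$.
The deviations $e_\Gamma(X',Y')-\rho p|X'||Y'|$ of the four blocks determined by $X'$ and $Y'$
sum to zero, so each is at most $3\beta p|X||Y|$ in absolute value.

By (P1), the degrees in $G_N$ satisfy $\sum_{x\in X}(\deg_Y(x)-p|Y|)^2=O(pN^2)$.
So the vertices with $\deg_Y(x)>2p|Y|$ send only $O(N)$ edges to $Y$.
Delete these edges, and do the same with $X$ and $Y$ interchanged.
The remaining bipartite subgraph of $\Gamma$ satisfies (1), and its deviations are at most
$4\beta p|X||Y|$ in absolute value.

Let $P$ be its biadjacency matrix, and $\hat P$ that of $G_N[X,Y]$, both divided by $p\sqrt{|X||Y|}$.
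Let $E$ be the matrix with all entries $1/\sqrt{|X||Y|}$. Then $0\leq P\leq\hat P$ entrywise, and
$$
\lambda:=\|\hat P-E\|=O(N^{-9/40}).
$$
We show in three steps that $W:=PP^\top P-\rho^3E$ has small Hilbert--Schmidt norm.

\emph{The operator norm.}
Let $f\in\mathbb R^X$ and $g\in\mathbb R^Y$ be unit vectors. Write $f=f_1+f_2$, where $f_2$ consists of
the entries exceeding $\beta^{-1/3}|X|^{-1/2}$ in absolute value. Then
$\|f_2\|_1\leq\beta^{1/3}|X|^{1/2}$. Split $g$ in the same way.
The bound on the deviations gives $|f_1^\top(P-\rho E)g_1|\leq16\beta^{1/3}$.
The entries of $P-\rho E$ are bounded in absolute value by those of $3E+(\hat P-E)$,
so each of $|f_2^\top(P-\rho E)g|$ and $|f_1^\top(P-\rho E)g_2|$ is at most $3\beta^{1/3}+\lambda$.
Thus $\|P-\rho E\|\leq23\beta^{1/3}$ for large $N$.
Since $\|P\|\leq2$, $\rho\leq2$ and $EE^\top E=E$, we get
\begin{equation}\label{eq:op}
\|W\|\leq12\,\|P-\rho E\|\leq300\beta^{1/3}.
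\end{equation}

\emph{Decay of the singular values.}
We claim that the singular values $\sigma_1\geq\sigma_2\geq\dots$ of $P$ satisfy
\begin{equation}\label{eq:decay}
\sigma_m^2\leq2(1/m+\lambda).
\end{equation}
The argument is in the spirit of the local-to-global correlation bound of \cite{BRS}.
Let $a_x\in\mathbb R^m$ $(x\in X)$ and $b_y\in\mathbb R^m$ $(y\in Y)$ be the rows of the matrices whose
columns are the top $m$ left and right singular vectors of $P$.
Put $A_x:=a_xa_x^\top/|a_x|$ and $B_y:=b_yb_y^\top/|b_y|$, read as zero for zero vectors.
By Cauchy--Schwarz,
$$
m\sigma_m\leq\sum_{x,y}P_{xy}\langle a_x,b_y\rangle
\leq\Big(\sum_{x,y}\hat P_{xy}|a_x||b_y|\Big)^{1/2}
\Big(\sum_{x,y}\hat P_{xy}\langle A_x,B_y\rangle\Big)^{1/2}.
$$
We have $\sum_x\|A_x\|_{HS}^2=\sum_x|a_x|^2=m$, and likewise on the other side.
So the first sum on the right is at most $2m$, and $\hat P-E$ contributes at most $\lambda m$ to the second.
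Since $\sum_xa_xa_x^\top$ is the identity, every matrix $S$ with $\|S\|_{HS}=1$ satisfies
$$
\sum_x\langle S,A_x\rangle\leq\sum_x|Sa_x|\leq|X|^{1/2}\Big(\sum_x|Sa_x|^2\Big)^{1/2}=|X|^{1/2}.
$$
Hence $\|\sum_xA_x\|_{HS}\leq|X|^{1/2}$, and similarly $\|\sum_yB_y\|_{HS}\leq|Y|^{1/2}$.
So $E$ contributes at most $1$ to the second sum, and \eqref{eq:decay} follows.

\emph{The Hilbert--Schmidt norm.}
By (1) and (P2), our bipartite graph has $O(N(pN)^2)$ closed walks of length four. Hence
$\sum_i\sigma_i^4=O(N/(pN)^2)=O(N^{1/10})$.
By \eqref{eq:decay}, each $i$ has $\sigma_i^2\leq4/i$ or $\sigma_i^2\leq4\lambda$. So, for fixed $m$,
$$
\sum_{i>m}\sigma_i^6\leq\sum_{i>m}\frac{64}{i^3}+4\lambda\sum_i\sigma_i^4\leq\frac{32}{m^2}+o(1).
$$
As $E$ has rank one, the $(i+1)$--st singular value of $W$ is at most $\sigma_i^3$.
With \eqref{eq:op}, this gives
$$
\|W\|_{HS}^2\leq(m+1)\,300^2\beta^{2/3}+32/m^2+o(1)\leq\delta\gamma^2/2,
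$$
if we first choose $m$ large and then $\beta$ small.

Since $\rho^3\geq2\gamma$, a pair $(x,y)$ joined by fewer than $\gamma p^3|X||Y|$ walks of length three
has $|W_{xy}|\geq\gamma/\sqrt{|X||Y|}$. There are at most $\delta|X||Y|/2$ such pairs.
Only $o(|X||Y|)$ pairs are adjacent, and every walk of length three joining a non-adjacent pair is a path.
This proves (2).
\end{proof}

\begin{cor}\label{c:embed}
For all $q\geq2$ and $\ell\geq1$ there is $c_2>0$ such that, for large $N$, every subgraph of $G_N$ with at
least $e(G_N)/q$ edges contains every $\ell$--layered graph $F$ with at most $c_2N$ vertices.
\end{cor}
\begin{proof}
Let $\gamma$ be as in Lemma~\ref{l:paths}. Put $\kappa_0:=1$, $\kappa_j:=8\kappa_{j-1}^2/\gamma$,
$\kappa:=\kappa_\ell$ and $D:=3^{4\ell+1}$.
Apply the lemma with $\delta:=1/(100D\kappa^2)$, and work inside the resulting bipartite graph.
Assign the two color classes of $F$ to $X$ and $Y$.

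Define a random partial map $\phi$ on $V(F)$, layer by layer.
Each vertex of $V_0$ goes to a uniform vertex of its side.
For an ear $a,y,z,b$, if $\phi(a)$ and $\phi(b)$ are defined and form a good pair, map the ear to a uniform
path of length three between them. Otherwise leave $\phi(y)$ and $\phi(z)$ undefined.
We use a separate independent random variable for each vertex of $V_0$ and for each ear.

Call $v$ and $v'$ \emph{related} if $L(v)\cap L(v')\neq\emptyset$.
The images of unrelated vertices are determined by disjoint sets of variables;
in particular, this holds for the two ends of an ear.
Related vertices are within distance $4\ell$ in $F$, so each vertex is related to at most $D$ vertices.

We claim that a vertex $v\in V_j$ assigned to $X$ has $\Prob\{\phi(v)=x\}\leq\kappa_j/|X|$ for each
$x\in X$, and likewise for $Y$. This is clear for $j=0$.
At most $(2p|Y|)^2(2p|X|)$ paths of length three have $x$ as their second vertex.
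By induction and independence, the ear containing $v$ in its interior is mapped to a given one with
probability at most $\kappa_{j-1}^2/(\gamma p^3|X|^2|Y|^2)$. Multiplying proves the claim.

Consider the following bad events, each of which concerns two vertices of $F$.
\begin{itemize}
\item The two ends of an ear have images which do not form a good pair.
This has probability at most $\kappa^2\delta$.
\item Two unrelated vertices have the same image. This has probability at most $\kappa/(c_1N)$.
\item Two distinct related vertices $v,v'$ on the same side have the same image.
We may assume that $v\in V_j$ and $v'\in V_{j'}$ with $j\geq j'$; then $j\geq1$.
Fix all variables except that of the ear having $v$ in its interior.
This determines $\phi(v')$ and the images of the ends of the ear.
By (P2), at most $20$ of the available paths send $v$ to $\phi(v')$.
So the probability is at most $20/(\gamma p^3|X||Y|)=O(N^{-7/20})$.
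\end{itemize}
Each bad event is mutually independent of all bad events that concern no vertex related to either of its own
two vertices. The remaining events, the given one included, have total probability at most
$$
2D\big(3\kappa^2\delta+c_2\kappa/c_1+o(1)\big)\leq1/8
$$
if $c_2$ is small enough. By the asymmetric local lemma (see \cite{MR}), whenever all such sums are at
most $1/8$, with positive probability no bad event occurs.
In that case $\phi$ is defined everywhere, by induction on the layers, and it is an embedding of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Take the graph $H$ from the proof of Theorem~\ref{th:lower}, with $\Delta=3$, $\varepsilon=1/40$ and
$w=\lfloor n^{c_0/\log\log n}\rfloor$, where $c_0$ is the constant provided by that theorem. Then
$$
\rind(H)\geq n\,w^{19/40}.
$$
Group the components of $H$ into at most $\lceil n/w\rceil$ graphs with at most $2w$ vertices each.
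By Remark~\ref{rem:layered}, these graphs are $\ell$--layered.
Let $N:=\lceil2w/c_2\rceil$, and let $G$ consist of $q\lceil n/w\rceil$ disjoint copies of $G_N$.
In any $q$--coloring of $G$, some color appears on at least $e(G_N)/q$ edges in each of
$\lceil n/w\rceil$ copies. By Corollary~\ref{c:embed}, we can embed the groups in that color,
each in its own copy. Hence
$$
\hat r_q(H)\leq q\lceil n/w\rceil\,e(G_N)=O_q\big(n\,w^{18/40}\big).
$$
So $\rind(H)/\hat r_q(H)=\Omega_q(w^{1/40})$, and the theorem holds with $c=c_0/50$.
\end{proof}

\end{document}
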